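\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\sth}{{\scriptscriptstyle\rm I\hspace{-1pt}I\hspace{-1pt}I}}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\bA}{\mathbb A}
\newcommand{\sB}{\mathsf B}
\newcommand{\tB}{\widetilde{\mathsf B}}
\newcommand{\sF}{\mathsf F}
\newcommand{\fr}{\mathsf r}
\newcommand{\cR}{\mathcal R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bt}{\bar t}
\newcommand{\bs}{\bar s}
\newcommand{\bz}{\bar z}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\btau}{\bar\tau}
\newcommand{\vac}{|0\rangle}
\newcommand{\ot}{\otimes}
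\newcommand{\vn}{\varnothing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{center}
{\LARGE\bf Bethe vectors of $\g$-invariant integrable models\\[2mm] for every simple Lie algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
We give explicit Bethe vectors for the Yangian of any simple Lie algebra, including the exceptional ones. A single formula describes how the monodromy matrix acts on them, for any finite-dimensional auxiliary space. It therefore covers every product of monodromy entries. We deduce that on-shell Bethe vectors are eigenvectors of all twisted transfer matrices. We also prove a sum formula for scalar products and the Gaudin formula for the norm in all types.
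\end{abstract}

\section{Introduction}

The algebraic Bethe ansatz \cite{FST} and its nested version \cite{KR} look for eigenvectors of a transfer matrix inside a family of vectors depending on complex parameters. The members of this family are called \textbf{Bethe vectors (BV)}. A BV is \textbf{on-shell} when its parameters solve the Bethe equations. The study of form factors needs more than the eigenvector property: one has to know how each entry of the monodromy matrix acts on a BV with free parameters.

For $Y(\mathfrak{gl}_3)$ this question was answered by Belliard, Pakuliak, Ragoucy and Slavnov \cite{BPRS}. They showed that a product $T_{ij}(w_1)\cdots T_{ij}(w_n)$ sends a BV to an explicit finite combination of BV. The result was extended to $\mathfrak{gl}(m|n)$ in \cite{HLPRS20}, and to single entries for $\mathfrak o_{2n+1}$ in \cite{LP}. Recently Liashyk, Pakuliak and Ragoucy \cite{LPR1,LPR2} treated all four classical series. In these works the auxiliary space is the vector representation, and its explicit $R$-matrix is used. The Gaudin formula for the norm is known for $\mathfrak{gl}_2$ \cite{Kor}, $\mathfrak{gl}_3$ \cite{Res}, $\mathfrak{gl}_N$ \cite{TV}, $\mathfrak{gl}(m|n)$ \cite{HLPRS17} and $\mathfrak o_{2n+1}$ \cite{LPR3}.

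Less is known uniformly in the Lie algebra $\g$. Weight functions for all untwisted quantum affine algebras were constructed in \cite{EKP}, and their eigenvector property was proved for $\mathfrak{gl}_N$ in \cite{FKPR}. Aganagic and Okounkov \cite{AO} obtained Bethe eigenfunctions geometrically for quantum loop algebras of quivers, which include the types $ADE$, on tensor products of fundamental modules. The form of the eigenvalues for quantum affine algebras was conjectured in \cite{FR} and proved in \cite{FH}. A uniform nested ansatz, partly conjectural, was proposed in \cite{Ger}. We know of no action formula for an exceptional Lie algebra, or for a general auxiliary space.

The first goal of this paper is to remove both restrictions. Theorem~\ref{thm:act} gives the action on BV for every simple $\g$, every finite-dimensional auxiliary module and every highest weight quantum space. The result is a finite combination of BV and their derivatives. Derivatives cannot be avoided in this generality, but they are absent in the setting of \cite{BPRS}. The second goal is to derive from this formula, again for every $\g$, the eigenvector property (Theorem~\ref{thm:eig}) and the formulas for scalar products and norms (Theorem~\ref{thm:norm}).

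Our main tool is the Gauss decomposition of the Yangian $R$-matrix due to Gautam, Toledano Laredo and Wendlandt \cite{GTLW}. As in \cite{AO}, a BV is viewed as a matrix element of an $R$-matrix between the top vector and a Cartan eigenvector of a product of fundamental modules. Elements of the Yangian are encoded by functions, as in the theory of shuffle algebras \cite{En,Neg}. Shuffle algebras were applied to the Bethe ansatz for toroidal $\mathfrak{gl}_1$ in \cite{FJMM}. For the norm we follow Korepin's induction \cite{Kor}.

Section~\ref{s:not} fixes the notation, and section~\ref{s:Y} collects what we need about the Yangian. BV are defined in section~\ref{s:BV}. Section~\ref{s:act} states the results and compares them with \cite{BPRS}. The proofs occupy section~\ref{s:proofs} and the appendices.

\section{Definitions and notations}\label{s:not}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$ and simple roots $\alpha_1,\dots,\alpha_\ell$. Short roots have square length $2$, and $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. We fix $c\ne0$ and put $c_{ij}=c(\alpha_i,\alpha_j)/2$.

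Each Bethe parameter carries a color $i\in\{1,\dots,\ell\}$. For $x$ of color $i$ and $y$ of color $j$, let
\begin{equation}\label{f}
f(x,y)=\begin{cases}(x-y+c_{ii})/(x-y),& i=j,\\ (y-x-c_{ij})/c,& i<j,\ c_{ij}\ne0,\\ (x-y+c_{ij})/c,& i>j,\ c_{ij}\ne0,\\ 1,& c_{ij}=0.\end{cases}
\qquad\text{Then}\quad \frac{f(x,y)}{f(y,x)}=\frac{x-y+c_{ij}}{x-y-c_{ij}}.
\end{equation}

We use the set notation of \cite{BPRS}. A bar indicates a finite set of colored variables, $\bt_a=\bt\setminus t_a$, and $\bt+w$ is the shifted set. The symbol $\bt\Rightarrow\{\bt_\so,\bt_\st\}$ denotes a partition into labelled, possibly empty, subsets. We write $\Sigma\bt$ for the sum of the elements of $\bt$, and $\wt\bt$ for the sum of the simple roots given by their colors.

A color index is omitted when it is the color of the argument. When one of the symbols $f,\fr,\xi,\kappa,P$ is applied to sets, the product over their elements is meant. This convention applies to no other function. ``Symmetric'' means symmetric in the variables of each color.

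The shuffle product of symmetric functions with values in an algebra is the associative product
\begin{equation}
(F*G)(\bt)=\sum_{\bt\Rightarrow\{\bt_\so,\bt_\st\}}f(\bt_\so,\bt_\st)F(\bt_\so)G(\bt_\st).
\end{equation}
Its unit $\mathbf 1$ equals $1$ on $\vn$ and $0$ on all other sets. For a word $\bi=(i_1,\dots,i_m)$ and a function $p(z_1,\dots,z_m)$, put
\begin{equation}\label{sigma}
\sigma_\bi[p](\bz)=\sum p(y_1,\dots,y_m)\prod_{k<l}f(y_k,y_l).
\end{equation}
The sum runs over the orderings $(y_1,\dots,y_m)$ of $\bz$ in which $y_k$ has color $i_k$. The simple poles on the diagonals cancel by symmetry. Thus $\sigma_\bi[p]$ is a polynomial when $p$ is, and it is holomorphic on a polydisc centered at $0$ with equal radii when $p$ is.

\section{The Yangian $Y(\g)$ and its representations}\label{s:Y}

The Yangian $Y$ \cite{Dr} has generators $x^\pm_{i,k},\xi_{i,k}$ with $k\ge0$. The $\xi_{i,k}$ commute, and
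\begin{gather*}
[\xi_{i,0},x^\pm_{j,l}]=\pm(\alpha_i,\alpha_j)x^\pm_{j,l},\qquad [x^+_{i,k},x^-_{j,l}]=\delta_{ij}\xi_{i,k+l},\\
[y_{i,k+1},x^\pm_{j,l}]-[y_{i,k},x^\pm_{j,l+1}]=\pm c_{ij}\,(y_{i,k}x^\pm_{j,l}+x^\pm_{j,l}y_{i,k}),\qquad y=\xi\ \text{or}\ x^\pm,
\end{gather*}
together with the Serre relations. The currents
\[
x_i^\pm(u)=c\sum_kx^\pm_{i,k}u^{-k-1},\qquad \xi_i(u)=1+c\sum_k\xi_{i,k}u^{-k-1}
\]
are rational on finite-dimensional modules. The module $V(a)$ is obtained from $V$ by the substitution $u\to u-a$.

Let $Y^\pm$ and $Y^0$ be the subalgebras generated by the $x^\pm_{i,k}$ and by the $\xi_{i,k}$. Let $\omega$ be the anti-automorphism that exchanges $x^+_{i,k}$ with $x^-_{i,k}$ and fixes $Y^0$. The zero modes generate $\g$. We choose root vectors with $x_\beta^-=\omega(x^+_\beta)$, $(x^+_\beta,x^-_\beta)=1$ and $x^+_{\alpha_i}=x^+_{i,0}$. Define $\rho^\vee=\sum_i m_i\xi_{i,0}$ by $\alpha_j(\rho^\vee)=1$ for all $j$, and put
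\[
H=\sum_im_i\big(\xi_{i,1}-\tfrac c2\xi_{i,0}^2\big),\qquad\text{so that}\qquad [H,x^\pm_{i,k}]=\pm x^\pm_{i,k+1}.
\]

The quantum space $M$ is any module generated by a vector $\vac$ with
\begin{equation}
x_i^+(u)\vac=0,\qquad \xi_i(u)\vac=\fr_i(u)\vac .
\end{equation}
The series $\fr_i(u)$ are arbitrary. We write $\langle0|$ for the projection onto the top weight space $\CC\vac$.

Define $x_\bi[p]\in Y^+$ linearly in the polynomial $p$ by $z_1^{k_1}\cdots z_m^{k_m}\mapsto x^+_{i_1,k_1}\cdots x^+_{i_m,k_m}$. On a finite-dimensional module it equals
\[
(2\pi\mathrm ic)^{-m}\oint p(z_1,\dots,z_m)\,x^+_{i_1}(z_1)\cdots x^+_{i_m}(z_m)\,dz_1\cdots dz_m,
\]
which makes sense for any $p$ holomorphic on a large polydisc. For large $u$ of color $j$, the defining relations give
\begin{equation}\label{xix}
\xi_j(u)\,x_\bi[p]=x_\bi\Big[p\,\frac{f(u,\bz)}{f(\bz,u)}\Big]\,\xi_j(u).
\end{equation}

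\subsection{Monodromy matrices}

We use the following known facts. Statements (R1)--(R3) are from \cite{GTLW}, and (R1) goes back to Drinfeld. For (R4) see \cite[Prop.~2.9]{GW}.

\begin{itemize}
\item[(R1)] The universal $R$-matrix $\cR(w)\in1+w^{-1}(Y\ot Y)[[w^{-1}]]$ commutes with $\Delta(\g)$ and satisfies $(\Delta\ot{\rm id})\cR=\cR_{13}\cR_{23}$. Shifting its two legs by $a$ and $b$ replaces $w$ by $w+a-b$.

\item[(R2)] One has $\cR=\cR^+\cR^0\cR^-$, where $\cR^0\in(Y^0\ot Y^0)[[w^{-1}]]$, $\cR^-\in(Y^-\ot Y^+)[[w^{-1}]]$ and $\cR^+(w)=\cR^-_{21}(-w)^{-1}$. The factors have the same shift property as $\cR$. The series $\cR^-$ has total weight zero, its component of weight $(0,0)$ is $1$, and
\begin{equation}\label{Rm}
[H\ot1+1\ot H+w\rho^\vee\ot1,\ \cR^-(w)]=-c\,\cR^-(w)\sum_{\beta>0}\hgt(\beta)\,x^-_\beta\ot x^+_\beta .
\end{equation}

\item[(R3)] Let $V,W$ be finite-dimensional. Then $\cR^-_{V,W}(w)$ is rational. After a generic shift of $W$, the space $V\ot W$ carries a second module structure $V\ot_DW$, in which
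\begin{equation}\label{Dr}
\xi_i(u)\mapsto\xi_i(u)\ot\xi_i(u),\qquad x_i[p]\mapsto x_i[p]\ot1+\frac1{2\pi\mathrm ic}\oint p(z)\,\xi_i(z)\ot x_i^+(z)\,dz .
\end{equation}
The contour encloses the poles of the currents on $W$ and none of those on $V$. The operator $J=\cR^-_{V,W}(0)$ is an isomorphism of modules $V\ot W\to V\ot_DW$. Moreover $\cR^0_{V\ot_DW,M}=\cR^0_{V,M}\cR^0_{W,M}$.

\item[(R4)] The coefficients of $\Delta\xi_i(u)-\xi_i(u)\ot\xi_i(u)$ lie in $\sum_{\beta\in Q_+\setminus0}(Y^-Y^0)_{-\beta}\ot(Y^+Y^0)_\beta$.
\end{itemize}

For a finite-dimensional auxiliary module $V$, the monodromy matrix is $T_V(w)=\cR_{V,M}(w)$. Its diagonal part on the vacuum is the series $\lambda_V(w)\in\End(V)[[w^{-1}]]$ defined by
\[
\cR^0_{V,M}(w)\,v\ot\vac=\lambda_V(w)v\ot\vac .
\]
By (R1), for $V=V_1(a_1)\ot\dots\ot V_n(a_n)$ we have
\begin{equation}\label{multi}
T_V(w)=T_{V_1}(w+a_1)\cdots T_{V_n}(w+a_n).
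\end{equation}
Every product of monodromy entries is therefore a single entry of some $T_V$.

\subsection{Symbols}

The next two statements are proved in appendix~\ref{a:sym}. The first attaches a symmetric polynomial to each element of $Y^+$.

\begin{lemma}\label{lem:W}
For generic $\bt$ there is a finite-dimensional module $W(\bt)$, with $W(\bt+a)=W(\bt)(a)$, containing independent vectors $|\bt_0\rangle$, $\bt_0\subset\bt$, such that
\begin{align}
x_\bi[p]\,|\bt_0\rangle&=\sum_{\bt_0\Rightarrow\{\bt_\so,\bt_\st\}}f(\bt_\so,\bt_\st)\,\sigma_\bi[p](\bt_\st)\,|\bt_\so\rangle,\label{Wx}\\
\xi_j(u)|\bt_0\rangle&=\psi_j(u)\,\varphi_j(u|\bt_0)\,|\bt_0\rangle,\qquad \varphi_j(u|\bt_0)=\frac{f(\bt_0,u)}{f(u,\bt_0)}.\label{Wxi}
\end{align}
Here $u$ has color $j$, and $\psi_j(u)$ is the product of $f(u,t_a)$ over the $t_a$ of color $j$. The vector $|\vn\rangle$ spans the top weight space. The vectors $|t_a\rangle$ of color $i$ span the weight space lying $\alpha_i$ below it.
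\end{lemma}

Let $\langle\vn|$ be the projection onto $\CC|\vn\rangle$. The \emph{symbol} of $X\in Y^+$ is $\sigma(X)(\bt)=\langle\vn|X|\bt\rangle$. By \eqref{Wx},
\begin{equation}\label{symb}
\sigma(x_\bi[p])=\sigma_\bi[p],\qquad \sigma(XX')=\sigma(X)*\sigma(X'),\qquad \sigma([H,X])(\bt)=(\Sigma\bt)\,\sigma(X)(\bt).
\end{equation}

The second statement recovers an operator from its symbol. Let $V$ be finite-dimensional, and put $\mathcal L=\sum_i\ad x^+_{i,0}\ad x^-_{i,0}$ on $\End V$. For a symmetric function $F(\bz)$ with $\wt\bz=\beta$, define $\Gamma^\beta_V[F]\in(\End V)_\beta$ by $\Gamma_V^0[F]=F(\vn)\cdot1$ and
\begin{equation}\label{Gamma}
\Gamma^\beta_V[F]=-\mathcal L^{-1}\sum_i\Big[x^+_{i,0},\ \frac1{2\pi\mathrm ic}\oint\Gamma_V^{\beta-\alpha_i}\Big[\bz\mapsto\frac{F(\{u,\bz\})}{f(\bz,u)}\Big]\,\xi_i(u)\,du\Big].
\end{equation}
The variable $u$ has color $i$ and runs over a large circle. Terms with $\beta-\alpha_i\notin Q_+$ are omitted.

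\begin{prop}\label{prop:G}
The maps $\Gamma^\beta_V$ are well defined, and only finitely many are non-zero. They have the following properties.

{\rm(a)} $\Gamma^\beta_V[F]$ is a finite linear combination of values and partial derivatives of $F$ at finitely many points. The points and the coefficients depend only on $V$ and $\beta$.

{\rm(b)} If $p$ is holomorphic on a sufficiently large polydisc and $\beta=\alpha_{i_1}+\dots+\alpha_{i_m}$, then $x_\bi[p]=\Gamma^\beta_V[\sigma_\bi[p]]$ on $V$.
\end{prop}

By (a), $\Gamma_V^\beta$ can be applied to any function that is regular at these points.

\section{Bethe vectors}\label{s:BV}

For a general module $M$, formulas are read as follows. We write $t_a=w+\tau_a$ and expand in $w^{-1}$ at fixed generic $\tau_a$. A second set of Bethe parameters is treated in the same way. On a finite-dimensional module the BV are expansions of rational functions, which we denote by the same symbols.

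\subsection{Explicit formulas}

If $\wt\bt=\beta$ is a positive root, put
\[
\vartheta(\bt)=\sigma(x_\beta^+)(\bt),\qquad \sF(\bt)=c\,\#\bt\;\vartheta(\bt)\,x^-_\beta .
\]
For all other sets put $\vartheta(\bt)=0$ and $\sF(\bt)=0$. The polynomial $\vartheta$ is explicit: $x^+_\beta$ is a nested commutator of the $x^+_{i,0}$, and $\vartheta$ is the same nested $*$-commutator of constant functions $1$ of one variable.

Let $H\vac=\theta\vac$. The BV is defined by $\BB(\vn)=\vac$ and
\begin{equation}\label{expl}
\BB(\bt)=\sum\ \prod_{k<l}f(\bt^{(k)},\bt^{(l)})\ \ D_1\sF(\bt^{(1)})\,D_2\sF(\bt^{(2)})\cdots D_m\sF(\bt^{(m)})\vac ,
\end{equation}
where $D_k=\big(\Sigma\bt^{(k)}+\dots+\Sigma\bt^{(m)}+H-\theta\big)^{-1}$. The sum runs over all $m$ and all partitions $\bt\Rightarrow\{\bt^{(1)},\dots,\bt^{(m)}\}$ into subsets whose weights are roots.

\subsection{Iteration formulas}

Equivalently, $\BB(\bt)=\sB(\bt)\vac$, where $\sB(\bt)$ is the series with coefficients in $Y^-$ determined by
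\begin{equation}\label{iter}
\sB(\vn)=1,\qquad (\Sigma\bt+\ad H)\,\sB(\bt)=(\sF*\sB)(\bt).
\end{equation}
It is symmetric in $\bt$. For one variable of color $i$, it is $\sB(t)=x_i^-(t)$. We also need its shuffle inverse $\tB$, which is computed recursively from either of the equalities
\begin{equation}\label{inv}
\sB*\tB=\tB*\sB=\mathbf 1 .
\end{equation}
On a finite-dimensional module $N$ these series become rational functions $\sB_N,\tB_N$. Most of the poles visible in \eqref{expl} cancel.

\begin{prop}\label{prop:poles}
Let $N$ be finite-dimensional, and let $N_0\subset N$ be a $Y^0$-stable subspace. Let $P_i(u)$ be polynomials such that $P_i(u)x^-_i(u)|_{N_0}$ is polynomial. Then $P(\bt)\,\sB_N(\bt)|_{N_0}$ is a polynomial in $\bt$.
\end{prop}

\section{Multiple action of the monodromy matrix on Bethe vectors}\label{s:act}

Let $\xi_V$ denote the action of $\xi$ on $V$, and define the $\End(V)\ot M$-valued series
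\begin{equation}\label{A}
\bA_V(w|\bt)=\sum_{\beta\in Q_+}\Gamma_V^\beta\Big[\bz\mapsto\frac{\BB(\{\bz+w,\bt\})}{f(\bz+w,\bt)}\Big]\ \xi_V(\bt-w)\,\lambda_V(w).
\end{equation}
This is a finite combination of BV and their derivatives. The new Bethe parameters differ from $w$ by constants that depend only on $V$.

\begin{thm}\label{thm:act}
For every simple $\g$, every finite-dimensional $V$ and every highest weight module $M$,
\begin{multline}\label{act}
T_V(w)\,\BB(\bt)=\sum_{\bt\Rightarrow\{\bt_\so,\bt_\st,\bt_\sth\}}\fr(\bt_\sth)\,f(\bt_\so,\bt_\st)f(\bt_\so,\bt_\sth)f(\bt_\st,\bt_\sth)\\
\times\sB_V(\bt_\so-w)\ \bA_V(w|\bt_\st)\ \tB_V(\bt_\sth-w).
\end{multline}
In \eqref{A}, $\Gamma_V$ may be replaced by any finite family of weight-preserving maps with properties {\rm(a)} and {\rm(b)}.
\end{thm}

The quantum space enters the coefficients only through $\fr$ and $\lambda_V$. By \eqref{multi}, the theorem covers all products $T_{i_1j_1}(w_1)\cdots T_{i_nj_n}(w_n)$. The index pairs and the auxiliary spaces may differ from factor to factor, and the spectral parameters may coincide.

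\subsection{On-shell Bethe vectors and Bethe equations}

Fix a twist $\kappa=e^\eta$ with $\eta\in\mathfrak h$, and put $\kappa(t)=e^{\alpha_i(\eta)}$ for $t$ of color $i$. The transfer matrices are $\mathcal T_V(w)=\tr_V\kappa\,T_V(w)$. The Bethe equations \cite{OW} read
\begin{equation}\label{BE}
\kappa(t_a)\,\fr(t_a)\,f(\bt_a,t_a)=f(t_a,\bt_a),\qquad t_a\in\bt .
\end{equation}
For finite-dimensional $M$, we call a set of numbers $\bt$ \emph{admissible} if all $f(t_a,t_b)$ with $a\ne b$ are finite and non-zero, and no $t_a$ of color $i$ is a pole of $x_i^-(u)\vac$. At such a point $\BB$ is regular by Proposition~\ref{prop:poles}. So is $\fr$, since $x^+_{i,0}x_i^-(u)\vac=(\fr_i(u)-1)\vac$.

\begin{thm}\label{thm:eig}
Put $\Lambda_V(w|\bt)=\tr_V\big(\kappa\,\xi_V(\bt-w)\lambda_V(w)\big)$. For every $M$,
\begin{multline}\label{off}
\big(\mathcal T_V(w)-\Lambda_V(w|\bt)\big)\BB(\bt)=\sum\Big(\kappa(\bt_\sth)\fr(\bt_\sth)f(\bt\setminus\bt_\sth,\bt_\sth)-f(\bt_\sth,\bt\setminus\bt_\sth)\Big)f(\bt_\so,\bt_\st)\\
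\times\tr_V\Big(\kappa\,\tB_V(\bt_\sth-w)\,\sB_V(\bt_\so-w)\,\bA_V(w|\bt_\st)\Big),
\end{multline}
where the sum is over the same partitions as in \eqref{act}. If $M$ is finite-dimensional and $\bt$ is an admissible solution of \eqref{BE}, then for all $V$
\[
\mathcal T_V(w)\,\BB(\bt)=\Lambda_V(w|\bt)\,\BB(\bt).
\]
\end{thm}

The eigenvalue is the trace of an element of the commutative algebra $Y^0$. It is therefore determined by the $q$-character of $V$, as in \cite{FR}.

\subsection{Scalar products and norm}

For $\wt\bs=\wt\bt$, let $S(\bs|\bt)=\langle0|\,\omega(\sB(\bs))\,\sB(\bt)\vac$. This is the Shapovalov pairing of $\BB(\bs)$ and $\BB(\bt)$. Define the rational function $Z$, the highest coefficient, by $Z(\vn|\vn)=1$ and
\begin{equation}\label{Z}
(\Sigma\bt-\Sigma\bs)\,Z(\bs|\bt)=c\sum\#\bt_\so\ \vartheta(\bt_\so)\vartheta(\bs_\so)\,f(\bt_\so,\bt_\st)f(\bs_\st,\bs_\so)\,Z(\bs_\st|\bt_\st).
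\end{equation}
Here and in \eqref{SP} the sum runs over partitions of $\bs$ and $\bt$ with $\wt\bs_\so=\wt\bt_\so$.

\begin{thm}\label{thm:norm}
For every simple $\g$ and every $M$,
\begin{equation}\label{SP}
S(\bs|\bt)=\sum\fr(\bs_\so)\,\fr(\bt_\st)\,f(\bs_\st,\bs_\so)f(\bt_\so,\bt_\st)\,Z(\bs_\so|\bt_\so)\,Z(\bt_\st|\bs_\st).
\end{equation}
If $M$ is finite-dimensional and $\bt$ is an admissible solution of \eqref{BE}, then
\begin{equation}\label{Gaudin}
S(\bt|\bt)=\kappa(\bt)^{-1}\prod_{a\ne b}f(t_a,t_b)\ \det G,\qquad G_{ab}=-c\,\frac{\partial}{\partial t_b}\log\frac{\fr(t_a)f(\bt_a,t_a)}{f(t_a,\bt_a)} .
\end{equation}
In particular, an admissible solution with $\det G\ne0$ gives a non-zero common eigenvector of all the transfer matrices.
\end{thm}

\subsection{Examples}

Suppose $V$ has a basis $e_1,\dots,e_N$ in which
\[
x_i^+(u)=\sum_{k:\ z_k\text{ has color }i}\frac{c\,e_{k,k+1}}{u-z_k}.
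\]
Suppose also that points of the same color are distinct, that $f(z_{k+1},z_k)=0$, and that $f(z_k,z_l)\ne0$ for $k<l$. At the set $\{z_j,\dots,z_{k-1}\}$, only the natural ordering contributes to \eqref{sigma}, because any other ordering places some $z_{l+1}$ before $z_l$. Hence we may take
\begin{equation}\label{chain}
\Gamma_V[F]_{jk}=F(\{z_j,\dots,z_{k-1}\})\prod_{j\le l<m<k}f(z_l,z_m)^{-1},
\end{equation}
and \eqref{act} contains no derivatives.

\paragraph{The case $\mathfrak{gl}_3$.}
Take $\g=\mathfrak{sl}_3$ and $V=\CC^3$, so that $(z_1,z_2)=(0,c/2)$ with colors $(1,2)$. Then $T_V$ is the monodromy matrix of \cite{BPRS} up to a scalar factor. We have $\lambda_V={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$, with $\fr_1(w)=\lambda_1/\lambda_2$ and $\fr_2(w+c/2)=\lambda_2/\lambda_3$.

Let $g(x,y)=c/(x-y)$, $h(x,y)=(x-y+c)/c$ and $f_0=gh$. In this paragraph the product convention extends to these functions and to the $\lambda_i$. Write $\BB(\bu;\bv)$ for the BV with parameters $\bu$ of color $1$ and $\bv+c/2$ of color $2$. Three entries of \eqref{act} are
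\begin{align*}
T_{13}(w)\BB(\bu;\bv)&=\frac{\lambda_3(w)}{h(w,\bu)h(\bv,w)}\,\BB(\{\bu,w\};\{\bv,w\}),\\
T_{23}(w)\BB(\vn;\bv)&=\lambda_3(w)\,\BB(\vn;\{\bv,w\}),\\
T_{12}(w)\BB(\bu;\bv)&=\lambda_2(w)g(\bv,w)\,\BB(\{\bu,w\};\bv)\\
&\quad+\sum_i\frac{\lambda_2(v_i)}{\lambda_3(v_i)}f_0(\bv_i,v_i)h(v_i,\bu)g(w,v_i)\,T_{13}(w)\BB(\bu;\bv_i).
\end{align*}
For the rescaled vectors
\[
\frac{\lambda_3(\bv)}{\lambda_2(\bv)\,h(\bv,\bu)}\ \BB(\bu;\bv),
\]
the last two equalities become the initial condition and the first iteration formula of \cite[\S4.2]{BPRS}. These determine the BV of that paper, so the two families coincide.

\paragraph{The case $G_2$.}
Let $\alpha_1$ be the short root. The seven-dimensional fundamental module has the above form, with colors $(1,2,1,1,2,1)$ and
\[
\bz=c\,\big(0,\tfrac32,3,2,\tfrac72,5\big).
\]
These points are the successive poles of the $\xi_i(u)$ met when one descends from the highest vector using \eqref{xix}. All $49$ entries therefore act without derivatives. For instance,
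\[
T_{17}(w)\BB(\bt)=\frac{\big(\xi_V(\bt-w)\lambda_V(w)\big)_{77}}{f(\bz+w,\bt)\prod_{k<l}f(z_k,z_l)}\ \BB(\{\bz+w,\bt\}).
\]

\paragraph{Derivatives are needed in general.}
For $\mathfrak{sl}_2$ and $V=\CC^2$, formula \eqref{act} gives $T_{12}(w)\vac=\lambda_2(w)\BB(w)$ and
\[
T_{11}(w)\BB(t)=f(t,w)\lambda_1(w)\BB(t)+g(w,t)\fr(t)\lambda_2(w)\BB(w).
\]
Letting $t\to w$, we see that $T_{11}(w)T_{12}(w)\vac$ equals $c\lambda_1\lambda_2\,\partial_w\BB(w)$ plus a multiple of $\BB(w)$. In a Verma module the vectors $x^-_{1,k}\vac$ are independent. A Vandermonde argument then shows that $\partial_w\BB(w)$ is not a finite combination of vectors $\BB(w+z)$ with $z\in\CC$.

\section{Proofs}\label{s:proofs}

We first identify $\sB$ with the symbol of $\cR^+$. This makes a BV a matrix element of $T_W$, for the module $W$ of Lemma~\ref{lem:W}. The action formula then follows by computing $T_VT_W$ in the module $V\ot_DW$. After that we locate the poles of BV. The eigenvector property and the scalar product are obtained from \eqref{act}, by taking its trace and its vacuum component respectively. The norm is treated last.

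\subsection{Bethe vectors and the $R$-matrix}

Exchange the legs in \eqref{Rm}, replace $w$ by $-w$ and pass to the inverse. Since $\cR^-$ has total weight zero, we obtain
\begin{equation}\label{Rp}
[H\ot1+1\ot H+w\rho^\vee\ot1,\ \cR^+(w)]=c\sum_{\beta>0}\hgt(\beta)\,(x^+_\beta\ot x^-_\beta)\,\cR^+(w).
\end{equation}
On the component of weight $(\gamma,-\gamma)$ with $\gamma\ne0$, the operator on the left is $w\hgt(\gamma)+\ad(H\ot1+1\ot H)$. It is invertible on series in $w^{-1}$. So \eqref{Rp} has a unique solution whose component of weight $(0,0)$ is $1$. Applying $\omega\ot\omega$ to \eqref{Rm} produces the same equation, hence
\begin{equation}\label{om}
\cR^-(w)=(\omega\ot\omega)\cR^+(w).
\end{equation}

Now take the symbol of the first leg of \eqref{Rp} at $\btau$. By \eqref{symb} the result is \eqref{iter} with $\bt=\btau+w$. Therefore
\begin{equation}\label{Bsym}
\big((\sigma\ot{\rm id})\cR^+(w)\big)(\btau)=\sB(\btau+w),\qquad \big((\sigma\ot{\rm id})\cR^+(w)^{-1}\big)(\btau)=\tB(\btau+w).
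\end{equation}
Let $N$ be finite-dimensional and $\btau$ generic, and let $J$ be the isomorphism of (R3) on $N\ot W(\btau)$. Since $\cR^-(w)=\cR^+_{21}(-w)^{-1}$, equations \eqref{Wx} and \eqref{Bsym} give, for $\btau_0\subset\btau$,
\begin{equation}\label{J}
J^{-1}|\btau_0\rangle=\sum f(\btau_\so,\btau_\st)\,\sB_N(\btau_\st)\ot|\btau_\so\rangle,\qquad
J|\btau_0\rangle=\sum f(\btau_\so,\btau_\st)\,\tB_N(\btau_\st)\ot|\btau_\so\rangle .
\end{equation}
Both sums run over $\btau_0\Rightarrow\{\btau_\so,\btau_\st\}$.

\subsection{Action of the monodromy matrix}

Put $\btau=\bt-w$, $W=W(\btau)$ and $U=V\ot_DW$. Each coefficient of \eqref{act} in $w^{-1}$ is rational in $\btau$. We may therefore assume that the $\tau_a$ are generic and large.

\emph{Step 1: the action of $T_W$ on the vacuum.}
By \eqref{Wxi}, $|\btau_0\rangle$ is an eigenvector of $\lambda_W(w)$. Call its eigenvalue $\lambda[\btau_0]$. The factor $\cR^-$ acts trivially on $W\ot\vac$, so
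\begin{equation}\label{TW}
T_W(w)\,|\btau_0\rangle\ot\vac=\lambda[\btau_0]\sum_{\btau_0\Rightarrow\{\btau_\so,\btau_\st\}}f(\btau_\so,\btau_\st)\,|\btau_\so\rangle\ot\BB(\bt_\st).
\end{equation}
Let $\tau_a\in\btau_0$ have color $i$. Apply $\Delta(x^+_{i,0})$, which commutes with $T_W$, and compare the coefficients of $|\btau_0\setminus\tau_a\rangle$. After cancelling $f(\btau_0\setminus\tau_a,\tau_a)$ we find
\[
\lambda[\btau_0\setminus\tau_a]\vac=\lambda[\btau_0]\big(1+x^+_{i,0}x_i^-(t_a)\big)\vac=\lambda[\btau_0]\,\fr(t_a)\vac .
\]
Consequently
\begin{equation}\label{lam}
\lambda[\btau\setminus\btau_0]=\fr(\bt_0)\,\lambda[\btau].
\end{equation}

\emph{Step 2: the action of $Y^+$ on $U$.}
We claim that for $X\in Y^+$ the block of $X$ from $V\ot|\{\btau_\so,\btau_\st\}\rangle$ to $V\ot|\btau_\so\rangle$ is
\begin{equation}\label{mid}
f(\btau_\so,\btau_\st)\sum_\beta\Gamma^\beta_V\Big[\bz\mapsto\frac{\sigma(X)(\{\bz,\btau_\st\})}{f(\bz,\btau_\st)}\Big]\,\xi_V(\btau_\st).
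\end{equation}

Take $X=x_\bi[p]$. By \eqref{Dr} and \eqref{Wx}, each letter of $X$ does one of two things. Either it acts on $V$, or it removes some $\tau_a$ from the label of $W$ and inserts $\xi_V(\tau_a)$. In the second case its variable in $p$ is set to $\tau_a$. The block is thus a sum over the ways of placing the elements of $\btau_\st$ at positions of $\bi$ of the right color. Let $\bz$ be the variables at the remaining positions. Three kinds of factors arise.
\begin{itemize}
\item The removals give $f(\btau_\so,\btau_\st)$, and a factor $f(\tau_a,\tau_b)$ whenever $\tau_a$ is placed to the left of $\tau_b$.
\item Moving each $\xi_V(\tau_a)$ to the right by \eqref{xix} gives $f(\tau_a,z)/f(z,\tau_a)$ if $\tau_a$ is to the left of $z$, and $1$ otherwise. In both cases this is $f(z,\tau_a)^{-1}$ times the value of $f$ on the pair taken in its left-to-right order.
\item Proposition~\ref{prop:G}(b) applies to the remaining operator on $V$, because the $\tau_a$ are large. It supplies the factors $f$ for pairs within $\bz$, and the sum over the orderings of $\bz$.
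\end{itemize}
Together, the two sums make up the sum \eqref{sigma} over all orderings of $\{\bz,\btau_\st\}$. This proves \eqref{mid}.

\emph{Step 3: conclusion.}
By (R1) and (R3) we have $T_VT_W=T_{V\ot W}=J^{-1}T_UJ$. Apply both sides to $|\btau\rangle\ot\vac$ and project with $\langle\vn|$. Using \eqref{TW} on the left, and (R2), (R3) on the right, we obtain
\[
\lambda[\btau]\ T_V(w)\BB(\bt)=\langle\vn|\,J^{-1}\,\cR^+_{U,M}(w)\,\big(\lambda_V(w)\ot\lambda_W(w)\big)\,J\,|\btau\rangle\ot\vac .
\]
We read the right-hand side from right to left.
\begin{itemize}
\item By \eqref{J}, $J$ removes a subset $\btau_\sth$ and contributes $f(\bt\setminus\bt_\sth,\bt_\sth)\,\tB_V(\btau_\sth)$.
\item By \eqref{lam}, the diagonal factor contributes $\lambda[\btau]\,\fr(\bt_\sth)\,\lambda_V(w)$.
\item The factor $\cR^+$ removes a subset $\btau_\st$. Apply \eqref{mid} to its first leg and use \eqref{Bsym}. Together with $\lambda_V(w)$, this contributes $f(\bt_\so,\bt_\st)\,\bA_V(w|\bt_\st)$.
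\item Finally, $\langle\vn|J^{-1}|\btau_\so\rangle=\sB_V(\btau_\so)$.
\end{itemize}
Dividing by the invertible series $\lambda[\btau]$ gives \eqref{act}. Only properties (a) and (b) of $\Gamma_V$ were used. \qed

\subsection{Poles of Bethe vectors}

We prove Proposition~\ref{prop:poles} by induction on $n=\#\bt$. The cases $n=0,1$ are immediate, so let $n\ge2$.

On $N\ot W(\bt)$ we have $\Delta(\xi_j(u))J^{-1}=J^{-1}(\xi_j(u)\ot\xi_j(u))$. Take the matrix element between $\langle\vn|$ and $|\bt\rangle$, and divide by $\psi_j(u)$. By (R4), \eqref{Wxi} and \eqref{J},
\begin{equation}\label{pole}
\xi_j(u)\sB_N(\bt)-\varphi_j(u|\bt)\,\sB_N(\bt)\,\xi_j(u)=\sum_{\bt_\so\ne\vn}C_j(u|\bt_\so,\bt_\st)\,f(\bt_\so,\bt_\st)\,\sB_N(\bt_\st).
\end{equation}
The coefficients of $C_j$ in $u^{-1}$ are operators on $N$ that depend polynomially on $\bt$. Indeed, the matrix elements of $Y^+Y^0$ between $\langle\vn|$ and $|\bt_\so\rangle$ are polynomial by Lemma~\ref{lem:W}.

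Restrict \eqref{pole} to $N_0$. The coefficients of the left-hand side in $u^{-1}$ define commuting operators on $\Hom(N_0,N)$, polynomial in $\bt$ and applied to $\sB_N(\bt)$. Their joint eigenvalues are the coefficients of $\psi'_j(u)-\varphi_j(u|\bt)\psi''_j(u)$, where $\psi',\psi''$ range over the joint eigenvalues of the $\xi_j(u)$ on $N$ and $N_0$.

Let $p_k^{(i)}$ be the $k$-th power sum of the $t_a$ of color $i$. The coefficient of $u^{-k-1}$ in $\log\varphi_j(u|\bt)$ is $-2\sum_ic_{ji}\,p^{(i)}_k$ plus a combination of lower power sums. Since the matrix $(c_{ji})$ is invertible, the functions $\varphi_j$ determine $\bt$ up to permutations. So for $\bt$ outside a finite set, no joint eigenvalue vanishes identically. Near such a point, a generic linear combination of finitely many of our operators is invertible.

Let $\delta(\bt)$ be the product of $t_a-t_b$ over the pairs $a<b$ of the same color. By induction, $\delta(\bt)P(\bt)$ times the right-hand side of \eqref{pole} is polynomial on $N_0$. Hence the rational function $\delta(\bt)P(\bt)\sB_N(\bt)|_{N_0}$ is regular outside a finite subset of $\CC^n$. As $n\ge2$, it is a polynomial. It is antisymmetric in each color, so it is divisible by $\delta(\bt)$. \qed

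\subsection{Action of the transfer matrices}

Multiply \eqref{act} by $\kappa$ and take the trace over $V$. Move $\tB_V$ to the left by cyclicity, and use $\tB_V(\bt_\sth-w)\,\kappa=\kappa(\bt_\sth)\,\kappa\,\tB_V(\bt_\sth-w)$. This shows that $\mathcal T_V(w)\BB(\bt)$ is the part of the sum \eqref{off} coming from the first term in the bracket.

In the part coming from the second term, put $\bt_0=\{\bt_\sth,\bt_\so\}$. Then
\[
f(\bt_\sth,\bt\setminus\bt_\sth)f(\bt_\so,\bt_\st)=f(\bt_0,\bt_\st)f(\bt_\sth,\bt_\so),
\]
so this part is minus
\[
\sum_{\bt\Rightarrow\{\bt_0,\bt_\st\}}f(\bt_0,\bt_\st)\,\tr_V\Big(\kappa\,(\tB_V*\sB_V)(\bt_0-w)\,\bA_V(w|\bt_\st)\Big).
\]
By \eqref{inv} only $\bt_0=\vn$ survives. In $\tr_V\kappa\,\bA_V(w|\bt)$ only $\beta=0$ contributes, and it gives $\Lambda_V(w|\bt)\BB(\bt)$. This proves \eqref{off}.

Now let $M$ be finite-dimensional. We must justify giving $\bt$ a numerical value. The identity \eqref{off} is linear in the entries of $\cR^0_{V,M}(w)$, with coefficients rational in $w$ and $\bt$. Choose a basis $\phi_k(w)$ of the $\CC(w)$-span of these entries. The identity then takes the form $\sum_k\phi_k(w)A_k(w,\bt)=0$ with rational $A_k$. At fixed generic $\bt-w$, each $A_k$ is a rational function of $w$, so each $A_k$ vanishes identically.

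We may therefore specialize $\bt$ to any point at which all terms are regular for generic $w$. Admissible points have this property, by Propositions~\ref{prop:G}(a) and~\ref{prop:poles} and by \eqref{inv}. Finally, multiply the equations \eqref{BE} over $t_a\in\bt_\sth$. The non-zero factors $f(t_a,t_b)$ with both arguments in $\bt_\sth$ cancel, and we get
\begin{equation}\label{BEset}
\kappa(\bt_\sth)\,\fr(\bt_\sth)\,f(\bt\setminus\bt_\sth,\bt_\sth)=f(\bt_\sth,\bt\setminus\bt_\sth).
\end{equation}
So every term on the right-hand side of \eqref{off} vanishes. \qed

\subsection{The scalar product}

Apply $\langle0|$ to \eqref{act}. Only the terms in which $\bA_V$ reduces to $\lambda_V(w)\vac$ survive. Also $\langle0|\cR^+_{V,M}=\langle0|$. Hence
\begin{equation}\label{vacc}
\lambda_V(w)\,\langle0|\cR^-_{V,M}(w)\BB(\bt)=\sum_{\bt\Rightarrow\{\bt_\so,\bt_\st\}}\fr(\bt_\st)f(\bt_\so,\bt_\st)\,\sB_V(\bt_\so-w)\,\lambda_V(w)\,\tB_V(\bt_\st-w).
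\end{equation}

Let $V=W(\bs-w)^*$ be the dual space, on which $y\in Y$ acts by the transpose of $\omega(y)$. Apply \eqref{vacc} to $\langle\vn|\in V$ and evaluate the result on $|\bs-w\rangle$. This replaces each $y$ acting on $V$ by $\langle\vn|\omega(y)|\bs-w\rangle$.

By \eqref{om} and \eqref{Bsym}, the left-hand side becomes $\lambda[\bs-w]\,S(\bs|\bt)$. By \eqref{Wx} and Lemma~\ref{lem:Z}(i), the product of the three operators on the right becomes
\[
\sum_{\bs\Rightarrow\{\bs_\so,\bs_\st\}}f(\bs_\st,\bs_\so)\,Z(\bs_\so|\bt_\so)\,\lambda[\bs_\st-w]\,Z(\bt_\st|\bs_\st).
\]
By \eqref{lam}, $\lambda[\bs_\st-w]=\fr(\bs_\so)\lambda[\bs-w]$. This proves \eqref{SP}. For finite-dimensional $M$ it is an identity of rational functions. \qed

\subsection{The norm}

Replacing $\fr$ by $\kappa\fr$ multiplies each term of \eqref{SP} by $\kappa(\bt)$ and does not change $G$. So we may assume $\kappa=1$.

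Fix $\bt$ with all $f(t_a,t_b)$, $a\ne b$, finite and non-zero, and let $n=\#\bt$. For the induction we allow an independent holomorphic germ $\fr^a$ at each $t_a$. For $\bs$ near $\bt$, define $S(\bs|\bt)$ by \eqref{SP}, using $\fr^a$ for the arguments $s_a$ and $t_a$. We show that \eqref{Gaudin} holds whenever the values $\fr^a(t_a)$ satisfy \eqref{BE}. The case $n=0$ is trivial.

By Lemma~\ref{lem:Z}(ii), the function $E(\bs)=S(\bs|\bt)\prod_a(s_a-t_a)$ is holomorphic near $\bt$. A pole at $s_a=t_a$ arises only when $s_a$ and $t_a$ both lie in the subsets I, or both lie in the subsets II. By Lemma~\ref{lem:Z}(iii), the terms of the first kind have total residue
\begin{equation}\label{res}
-c\,\fr^a(t_a)\,f(\bs_a,t_a)f(\bt_a,t_a)\,S^{\rm mod}(\bs_a|\bt_a).
\end{equation}
Here $S^{\rm mod}$ is built from the germs $\fr^b(y)f(t_a,y)/f(y,t_a)$, $b\ne a$. The terms of the second kind have the opposite residue.

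Thus $S$ is holomorphic at $\bs=\bt$, and $S(\bt|\bt)=\partial_{s_1}\cdots\partial_{s_n}E(\bt)$. It follows that, at fixed values $\fr^a(t_a)$, the number $S(\bt|\bt)$ depends only on
\[
X_a=-c\,(\log\fr^a)'(t_a),
\]
and is affine in each $X_a$.

Add $\varepsilon(y-t_a)$ to $\fr^a(y)$. This changes only the terms with $s_a\in\bs_\so$. On the hyperplane $s_a=t_a$, the change is $\varepsilon/\fr^a(t_a)$ times \eqref{res}. Using \eqref{BE} we obtain
\[
\frac{\partial S(\bt|\bt)}{\partial X_a}=\fr^a(t_a)f(\bt_a,t_a)^2\,S^{\rm mod}(\bt_a|\bt_a)=f(t_a,\bt_a)f(\bt_a,t_a)\,S^{\rm mod}(\bt_a|\bt_a).
\]
The set $\bt_a$ solves the Bethe equations for the modified germs. Its Gaudin matrix is $G$ with row and column $a$ deleted, and the determinant of that matrix is $\partial\det G/\partial X_a$. By induction, the two sides of \eqref{Gaudin} have the same derivative in every $X_a$.

It remains to compare them at $X_1=\dots=X_n=0$. There $\det G=0$: the rows of $G$ sum to zero, because $f$ is translation invariant. For the left-hand side, take constant germs and $\bs=\bt+\varepsilon$. Then both $\bs$ and $\bt$ solve \eqref{BE}, and \eqref{BEset} gives
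\[
\fr(\bs_\so)f(\bs_\st,\bs_\so)=f(\bs_\so,\bs_\st),\qquad \fr(\bt_\st)f(\bt_\so,\bt_\st)=f(\bt_\st,\bt_\so).
\]
So \eqref{SP} becomes the sum in Lemma~\ref{lem:Z}(iv), which is zero. Letting $\varepsilon\to0$ gives $S(\bt|\bt)=0$. \qed

\section*{Conclusion}

The action formula of \cite{BPRS} extends to every simple Lie algebra and every finite-dimensional auxiliary space. The same formula yields the eigenvector property, the scalar product and the norm, with no case-by-case analysis. The only root-system data needed are the functions $f$ and $\vartheta$.

Some questions are not settled here. We do not prove that the on-shell BV are complete, and we do not treat inadmissible solutions of the Bethe equations. We have matched our normalization with earlier work only for $\mathfrak{gl}_3$. The method should also apply to quantum affine algebras, whose $R$-matrix has a similar Gauss decomposition, but we have not carried this out.

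\appendix

\section{Proofs of the statements on symbols}\label{a:sym}

\paragraph{Proof of Lemma~\ref{lem:W}.}
Let $L_i$ be the irreducible module with highest vector $v$ such that $\xi_j(u)v=(1+\delta_{ij}c_{ii}/u)v$. It is finite-dimensional \cite{Dr}. For $(j,k)\ne(i,0)$ the vector $x^-_{j,k}v$ is annihilated by all the $x^+$, so it vanishes. The vector $v'=(c/c_{ii})x^-_{i,0}v$ satisfies $x^+_{j,k}v'=\delta_{ij}\delta_{k0}v$. By the image of \eqref{xix} under $\omega$, it is an eigenvector of $\xi_j(u)$. Its eigenvalue is that of $v$ multiplied by $(u-c_{ij})/(u+c_{ij})$.

Let $W(\bt)$ be the iterated $\ot_D$-product of the modules $L_{i_a}(t_a)$, where $i_a$ is the color of $t_a$. For $A\subset\{1,\dots,n\}$, let $e_A$ be the pure tensor with $v'$ at the places in $A$ and $v$ elsewhere. Formula \eqref{Wxi} and the claims about weight spaces are clear.

Put $\mu_a=\prod f(t_a,t_b)$, where the product is over the $b<a$ with $i_b=i_a$. By \eqref{Dr},
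\[
x^+_{i,k}e_A=\sum_{a\in A,\ i_a=i}t_a^k\,\mu_a\prod_{b\in A,\ b<a}\frac{f(t_b,t_a)}{f(t_a,t_b)}\ e_{A\setminus a}.
\]
For $\bt_0=\{t_a\}_{a\in A}$ define
\[
|\bt_0\rangle=\prod_{a\in A}\mu_a^{-1}\prod_{a,b\in A,\ b<a}f(t_a,t_b)\ e_A .
\]
Then $x^+_{i,k}|\bt_0\rangle=\sum t_a^k\,f(\bt_0\setminus t_a,t_a)\,|\bt_0\setminus t_a\rangle$, with the sum over the $t_a\in\bt_0$ of color $i$. Iterating this gives \eqref{Wx}. \qed

\paragraph{Proof of Proposition~\ref{prop:G}.}
The $\g$-module $\End V$ has a positive Hermitian form for which $\ad x^+_{i,0}$ and $\ad x^-_{i,0}$ are adjoint. So the kernel of $\mathcal L$ consists of the vectors annihilated by all $\ad x^-_{i,0}$. Such vectors have antidominant weights. A non-zero $\beta\in Q_+$ is not antidominant, since $(\beta,\beta)>0$. Hence $\mathcal L$ is invertible on $(\End V)_\beta$. Only finitely many of these spaces are non-zero.

We prove (a) and (b) by induction on $\hgt\beta$. By the induction hypothesis, the integrand of \eqref{Gamma} is a finite sum of derivatives of $F$ at points $\{u,\bz^{\,0}\}$ with $\bz^{\,0}$ fixed. They are multiplied by rational functions of $u$ that do not depend on $F$. Computing the integral by residues gives (a).

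For (b), first let $p$ be a polynomial. We have $[x^-_{i,0},x^+_{j,k}]=-\delta_{ij}(2\pi\mathrm ic)^{-1}\oint u^k\xi_i(u)\,du$. Moving $\xi_i(u)$ to the right by \eqref{xix}, we find
\[
[x^-_{i,0},x_\bi[p]]=-\frac1{2\pi\mathrm ic}\oint\sum_{k:\ i_k=i}x_{\bi\setminus k}\Big[p|_{z_k=u}\prod_{l>k}\frac{f(u,z_l)}{f(z_l,u)}\Big]\,\xi_i(u)\,du ,
\]
where $\bi\setminus k$ is the word with its $k$-th letter deleted. The functions $\sigma_{\bi\setminus k}[\,\cdots]$ of the terms in this sum add up to $\sigma_\bi[p](\{u,\bz\})/f(\bz,u)$. By induction, the right-hand side is minus the integral in \eqref{Gamma} for $F=\sigma_\bi[p]$. Applying $\ad x^+_{i,0}$ and summing over $i$ gives
\[
\mathcal L\,x_\bi[p]=\mathcal L\,\Gamma^\beta_V[\sigma_\bi[p]].
\]
This proves (b) for polynomials. Both sides of (b) are continuous under locally uniform convergence on a large polydisc. Taylor approximation then gives (b) for holomorphic $p$. \qed

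\section{Properties of the highest coefficient}\label{a:Z}

\begin{lemma}\label{lem:Z}
Let $\wt\bs=\wt\bt$.

{\rm(i)} The symbols of $\omega(\sB(\bt))$ and $\omega(\tB(\bt))$ at $\bs$ are $Z(\bs|\bt)$ and $Z(\bt|\bs)$ respectively.

{\rm(ii)} $Z(\bs|\bt)\prod(t_a-s_b)$ is a polynomial, where the product is over the pairs of the same color.

{\rm(iii)} If $t_a$ and $s_b$ have the same color, then
\[
(t_a-s_b)\,Z(\bs|\bt)\big|_{t_a=s_b=x}=c\,f(\bt_a,x)\,f(x,\bs_b)\,Z(\bs_b|\bt_a).
\]

{\rm(iv)} If $\bt\ne\vn$, then $\sum f(\bs_\so,\bs_\st)f(\bt_\st,\bt_\so)\,Z(\bs_\so|\bt_\so)\,Z(\bt_\st|\bs_\st)=0$.
\end{lemma}

\begin{proof}
(i) Apply $\omega$ to \eqref{iter} and take the symbol at $\bs$. By \eqref{symb} this gives \eqref{Z}, which proves the first claim. For the second, (R2) and \eqref{om} give $\cR^+(w)^{-1}=(\omega\ot\omega)\cR^+_{21}(-w)$. Apply $\sigma\ot\sigma\omega$ at $(\btau,\bs)$ and use \eqref{Bsym}. The result is $Z(\btau|\bs-w)$. This equals $Z(\btau+w|\bs)$, since \eqref{Z} is translation invariant.

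(ii) For generic $\bs$, apply Proposition~\ref{prop:poles} to $N=W(\bs)^*$ and $N_0=\CC\langle\vn|$. By Lemma~\ref{lem:W}, the functional $\langle\vn|x_i^+(u)$ has only simple poles, located at the $s_b$ of color $i$. By (i), the product in (ii) is therefore polynomial in $\bt$. By induction in \eqref{Z}, the poles of $Z$ at $s_a=s_b$ are at most simple, so they are absent by symmetry. Every other denominator produced by \eqref{Z} involves $\bt$. Hence the product is polynomial in $\bs$ as well.

(iii) For one pair of variables, $Z(s|t)=c/(t-s)$. For more variables, take the residue of \eqref{Z} at $t_a=s_b=x$. Only the terms with $t_a\in\bt_\st$ and $s_b\in\bs_\st$ contribute. By induction, each of them equals $c\,f(\bt_a,x)f(x,\bs_b)$ times the corresponding term of \eqref{Z} for $(\bs_b|\bt_a)$. Their sum is
\[
c\,f(\bt_a,x)f(x,\bs_b)\,(\Sigma\bt_a-\Sigma\bs_b)\,Z(\bs_b|\bt_a).
\]
Dividing by $\Sigma\bt_a-\Sigma\bs_b$ gives the claim.

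(iv) Apply $\omega$ to $(\tB*\sB)(\bt)=0$, take the symbol at $\bs$, and use (i).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{FST} L.~D. Faddeev, E.~K. Sklyanin, L.~A. Takhtajan, \emph{Quantum inverse problem method I}, Theor. Math. Phys. 40 (1979) 688.
\bibitem{KR} P.~P. Kulish, N.~Yu. Reshetikhin, \emph{Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model)}, J. Phys. A 16 (1983) L591.
\bibitem{BPRS} S. Belliard, S. Pakuliak, E. Ragoucy, N.~A. Slavnov, \emph{Bethe vectors of $GL(3)$-invariant integrable models}, J. Stat. Mech. (2013) P02020.
\bibitem{HLPRS20} A. Hutsalyuk, A. Liashyk, S.~Z. Pakuliak, E. Ragoucy, N.~A. Slavnov, \emph{Actions of the monodromy matrix elements onto $\mathfrak{gl}(m|n)$-invariant Bethe vectors}, arXiv:2005.09249.
\bibitem{LP} A. Liashyk, S.~Z. Pakuliak, \emph{Algebraic Bethe ansatz for $\mathfrak o_{2n+1}$-invariant integrable models}, arXiv:2008.03664.
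\bibitem{LPR1} A. Liashyk, S. Pakuliak, E. Ragoucy, \emph{Bethe vectors in quantum integrable models with classical symmetries}, arXiv:2601.00713.
\bibitem{LPR2} A. Liashyk, S. Pakuliak, E. Ragoucy, \emph{Yangian doubles and off-shell Bethe vectors}, arXiv:2607.00594.
\bibitem{Kor} V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. 86 (1982) 391.
\bibitem{Res} N.~Yu. Reshetikhin, \emph{Calculation of the norm of Bethe vectors in models with $SU(3)$-symmetry}, Zap. Nauchn. Sem. LOMI 150 (1986) 196.
\bibitem{TV} V. Tarasov, A. Varchenko, \emph{Asymptotic solutions to the quantized Knizhnik--Zamolodchikov equation and Bethe vectors}, Amer. Math. Soc. Transl. Ser. 2, 174 (1996) 235.
\bibitem{HLPRS17} A. Hutsalyuk, A. Liashyk, S.~Z. Pakuliak, E. Ragoucy, N.~A. Slavnov, \emph{Norm of Bethe vectors in models with $\mathfrak{gl}(m|n)$ symmetry}, arXiv:1705.09219.
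\bibitem{LPR3} A. Liashyk, S. Pakuliak, E. Ragoucy, \emph{Scalar products and norm of Bethe vectors in $\mathfrak o_{2n+1}$ invariant integrable models}, arXiv:2503.01578.
\bibitem{EKP} B. Enriquez, S. Khoroshkin, S. Pakuliak, \emph{Weight functions and Drinfeld currents}, arXiv:math/0610398.
\bibitem{FKPR} L. Frappat, S. Khoroshkin, S. Pakuliak, E. Ragoucy, \emph{Bethe ansatz for the universal weight function}, arXiv:0810.3135.
\bibitem{AO} M. Aganagic, A. Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, arXiv:1704.08746.
\bibitem{FR} E. Frenkel, N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, arXiv:math/9810055.
\bibitem{FH} E. Frenkel, D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. 164 (2015) 2407.
\bibitem{Ger} A.~J. Gerrard, \emph{On the nested algebraic Bethe ansatz for spin chains with simple $\g$-symmetry}, arXiv:2405.20177.
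\bibitem{GTLW} S. Gautam, V. Toledano Laredo, C. Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, Progr. Math. 340 (2021), arXiv:1907.03525.
\bibitem{En} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups 5 (2000) 111.
\bibitem{Neg} A. Negu\c t, \emph{Category $\mathcal O$ for quantum loop algebras}, arXiv:2501.00724.
\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz}, J. Phys. A 48 (2015) 244001.
\bibitem{Dr} V.~G. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. 36 (1988) 212.
\bibitem{GW} S. Gautam, C. Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, Selecta Math. 29 (2023).
\bibitem{OW} E. Ogievetsky, P. Wiegmann, \emph{Factorized $S$-matrix and the Bethe ansatz for simple Lie groups}, Phys. Lett. B 168 (1986) 360.
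\end{thebibliography}

\end{document}
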